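\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\U}{\mathcal U}
\newcommand{\Lsc}{\mathcal L}
\newcommand{\Bor}{\mathcal B}
\newcommand{\KK}{\mathbb K}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Universally measurable operators]{Universally measurable operators\\
(A solution to Pedersen's Jordan algebra problem)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle a problem left open by Pedersen in 1972: do the universally
measurable elements in the bidual of a $C^*$-algebra form a Jordan algebra?
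For a separable algebra they do, and in fact they are the self-adjoint part of
a $C^*$-algebra. In general they do not. There is a counterexample in ZFC of
density $\aleph_1$, and every von Neumann algebra which is not subhomogeneous
is a counterexample. Both answers are explained by a noncommutative Pettis
measurability theorem: a universally measurable operator has a universally
measurable square if and only if it is almost separably valued. The main tools
are a reduction to a countably generated subalgebra adapted to a sequence, and
a weighted series of squares, similar to those used by Blecher and Labuschagne in their work
on countably additive states and weights.

Among the applications, the algebras of measurable operators introduced by
Pedersen and by Brown turn out to be one and the same, and this algebra is
weak$^*$ sequentially closed. We also show that every $*$-isomorphism of
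$\Sigma^*$-algebras is sequentially weakly continuous, which answers a question
recorded by Bearden.
\end{abstract}

\maketitle

\section{Introduction and main theorem}\label{sec:intro}

Let $A$ be a $C^*$-algebra. We let $A^{**}$ act on the Hilbert space $H$ of the
universal representation, write $Z$ for its center, and regard states of $A$ as
normal states of $A^{**}$. Let $(A_{\sa})^m$ be the set of limits of bounded
increasing nets from $A_{\sa}$. Its norm closure $\Lsc$ is the cone of
(strongly) \emph{lower semicontinuous} elements. Following Pedersen
\cite{Ped72}, an element $x\in A^{**}_{\sa}$ is \emph{universally measurable}
if for every state $\varphi$ and every $\eps>0$ there are $h\in\Lsc$ and
$k\in-\Lsc$ with
\[
 k\le x\le h,\qquad \varphi(h-k)<\eps .
\]
The set of such elements is written $\U$, or $\U(A)$. If the norms of $h$ and
$k$ can be bounded by a constant depending only on $x$, then we write
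$x\in\U_b$. The monotone sequential closure of $\U_b$ is written $\U_0$.

For $A=C(X)$ one recovers the bounded real functions which are measurable for
every Radon measure on $X$, and these form an algebra. For general $A$ the space
$\U$ is still large enough to contain the usual Borel operators, and small
enough for the atomic representation to be isometric on it
\cite[Theorem~3.8]{Ped72}. But it is defined by inequalities, and operator
inequalities cannot be squared. Pedersen left open whether $\U$ is a Jordan
algebra, that is, whether $x\in\U$ implies $x^2\in\U$. The question was taken up
again by Brown \cite{Brown}, who records it as unsolved. Our main result answers
it.

\begin{theorem}[Pedersen's problem]\label{thm:main}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $A$ is separable, then $\U(A)+i\,\U(A)$ is a $C^*$-algebra. The same
holds whenever $A^{**}$ is generated as a von Neumann algebra by its center and
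a countable subset of $A$.
\item There is a unital approximately finite-dimensional type I $C^*$-algebra
$A$ of density $\aleph_1$ for which $\U(A)$ is not a Jordan algebra.
\item For a von Neumann algebra $M$, regarded as a $C^*$-algebra, $\U(M)$ is a
Jordan algebra if and only if $M$ is subhomogeneous.
\end{enumerate}
\end{theorem}

Thus the answer is negative for $B(\ell^2)$, and (ii) shows that the density
bound in (i) is optimal. No set-theoretic hypothesis is used in this theorem.

Behind it lies a criterion which is valid for every $C^*$-algebra. For a state
$\varphi$ and $y\in A^{**}_+$ define the upper integral
\[
 \varphi^*(y)=\inf\{\varphi(h):h\in\Lsc,\ h\ge y\}.
\]
A projection $p\in A^{**}$ is \emph{$\varphi$-negligible} if $\varphi^*(p)=0$.
We say that $x\in A^{**}$ is \emph{almost separably valued} if for every state
$\varphi$ there are a countable set $S\subseteq A$ and a $\varphi$-negligible
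projection $p$ such that
\begin{equation}\label{eq:asv}
 x\xi\in\overline{W^*(S\cup Z)\,\xi}\qquad(\xi\in\ker p).
\end{equation}

\begin{theorem}[Noncommutative Pettis theorem]\label{thm:pettis}
For any $C^*$-algebra $A$ and any $x\in\U$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $x^2\in\U$.
\item $x\in\U_b$.
\item For every state $\varphi$ and every $\eps>0$ there is $a\in A_{\sa}$ with
$\|a\|\le\|x\|$ and $\varphi^*((x-a)^2)<\eps$.
\item $x$ is almost separably valued.
\end{enumerate}
\end{theorem}

Pettis proved that a vector function is strongly measurable exactly when it is
weakly measurable and almost separably valued \cite{Pettis}. In
Theorem~\ref{thm:pettis}, membership of $\U$ plays the part of weak
measurability, and (iii) that of strong measurability.

The substantial implication is (iv)$\Rightarrow$(iii). Its proof has two steps,
the first suggested by, and the second paralleled in, the paper of Blecher and Labuschagne \cite{BL}. They show
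that countably additive states on von Neumann algebras are sequentially
weak$^*$ continuous by fixing one sequence and working in the algebra it
generates \cite[Section~5]{BL}. Our first step is likewise to pass to a
countably generated algebra, which contains a sequence $(c_n)$ approximating $x$
at the given state. It supplies countably many test operators. Second, they
control the tails of a series $\sum d_k$ by the single positive operator
$\sum2^kd_k^*d_k$ \cite[Lemmas~6.8 and~6.15]{BL}. We form such a series, and add
to it semicontinuous bounds for $x-c_n$ against all the test operators. Our
series is unbounded. The point is that on its form domain the weak information
contained in the definition of $\U$ forces $c_n\xi\to x\xi$ in norm. We use the
idea of the reduction in \cite{BL}, but none of its theorems.

Earlier work on the problem consisted in finding large algebras inside $\U$.
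Combes proved that the closed real span of $\Lsc$ is a Jordan algebra
\cite{Combes}. Pedersen proved the same for the norm closure $\overline{\U_b}$
and for $\U_0$ \cite{Ped72}. Brown showed that these three are the self-adjoint
parts of $C^*$-algebras, and introduced the possibly larger $C^*$-algebra $\U_1$
of all elements which multiply $\U+i\,\U$ into itself on both sides
\cite[Theorem~4 and Remark~6]{Brown}. We know of no later progress.
Theorem~\ref{thm:pettis} shows that this search has an end.

\begin{corollary}[The largest Jordan algebra]\label{cor:largest}
For every $C^*$-algebra,
\[
 \U_b=\overline{\U_b}=\U_0=(\U_1)_{\sa}=\{x\in\U:x^2\in\U\}.
\]
This set contains every Jordan subalgebra of $A^{**}_{\sa}$ lying in $\U$.
\end{corollary}

\begin{proof}
By the results just quoted, each of the five sets is contained in the next. The
last is contained in the first by Theorem~\ref{thm:pettis}, and it plainly
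contains every Jordan algebra lying in $\U$.
\end{proof}

Section~\ref{sec:classical} gives the classical measure theory needed for the
counterexamples, and Section~\ref{sec:prelim} lists the operator-algebraic facts
that we quote. Section~\ref{sec:series} treats series of semicontinuous
elements. In Section~\ref{sec:proof} we prove Theorem~\ref{thm:pettis} and
Theorem~\ref{thm:main}(i). The rest of Theorem~\ref{thm:main} is proved in
Section~\ref{sec:nonsep}. Section~\ref{sec:further} contains further
applications, and Section~\ref{sec:concl} some closing comments.

\section{Null families in classical measure theory}\label{sec:classical}

The standard example of a function which is weakly but not strongly measurable
is $t\mapsto e_t$, from $[0,1]$ into $\ell^2([0,1])$; it goes back to Birkhoff
and Pettis \cite{Birkhoff,Pettis}. Each coordinate vanishes almost everywhere,
but the norm is identically one. Our counterexamples are operator versions of
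it.

Let $\mu$ be a Radon probability measure on a compact Hausdorff space $X$. An
\emph{essential null family} for $\mu$ is a family $(N_\alpha)_{\alpha\in\Gamma}$
of pairwise disjoint $\mu$-null Baire sets whose union has positive outer
measure. The singletons in the Cantor set form such a family for the
coin-tossing measure. The following well known phenomenon gives a family of size
$\aleph_1$ in ZFC.

\begin{lemma}\label{lem:null}
The Haar measure $\mu$ on $X=\{0,1\}^{\omega_1\times\mathbb N}$ has an essential
null family indexed by $\omega_1$.
\end{lemma}

\begin{proof}
For $\alpha<\omega_1$ put
\[
 E_\alpha=\{t:t(\alpha,n)=0\text{ for all }n\},\qquad
 N_\alpha=E_\alpha\setminus\bigcup_{\beta<\alpha}E_\beta .
\]
The $N_\alpha$ are disjoint null Baire sets with the same union as the
$E_\alpha$. Let $K$ be compact with $\mu(K)>0$. Since $K$ can be approximated in
measure by clopen sets, $1_K$ agrees almost everywhere with a function of the
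coordinates in $J\times\mathbb N$, for some countable $J$. Take
$\alpha\notin J$. Then $K$ is independent of each clopen set
$\{t:t(\alpha,k)=0\text{ for }k\le n\}$, and so meets it. By compactness $K$
meets $E_\alpha$. Hence every open set containing $\bigcup_\alpha N_\alpha$ has
measure one.
\end{proof}

\section{Operator-algebraic preliminaries}\label{sec:prelim}

Let $Q$ be the weak$^*$ compact set of positive functionals on $A$ of norm at
most one, and let $\widetilde A=A+\mathbb C1\subseteq A^{**}$. We use the
following theorem of Akemann and Pedersen \cite{AP} (see also
\cite[Section~3.11]{Ped79}). An element $h\in A^{**}_{\sa}$ lies in $\Lsc$ if
and only if it is lower semicontinuous on $Q$, and if and only if
$h+\eps1\in(A_{\sa})^m$ for every $\eps>0$. If moreover $h\ge0$, then the net
increasing to $h+\eps1$ can be taken in $A_+$.

It follows that $\Lsc$ is a convex cone which contains $A_{\sa}$ and $1$. It is
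closed under bounded increasing limits and under $h\mapsto s^*hs$ for
$s\in\widetilde A$. Write $\Lsc_+$ for its positive part. If $h\in\Lsc_+$ and
$f$ is a continuous operator monotone function on $[0,\infty)$ with $f(0)=0$,
then $f(h)\in\Lsc_+$. Indeed, applying $f$ to a net in $A_+$ increasing to
$h+\eps1$ shows that $f(h+\eps1)\in\Lsc$, and we may let $\eps\to0$. We need
this for the square root and for
\[
 f_\delta(t)=\frac{t}{1+\delta t}\qquad(\delta>0).
\]

The next result collects what we quote from
\cite[Lemma~3.5 and Proposition~3.6]{Ped72} and \cite[Theorem~4]{Brown}.

\begin{theorem}[Pedersen, Brown]\label{thm:known}
The set $\U$ is a real vector space, and
$\Lsc\subseteq\overline{\U_b}\subseteq\U_0\subseteq\U$. The space
$\U_0+i\,\U_0$ is a $C^*$-algebra, and $\U+i\,\U$ is a bimodule over it.
\end{theorem}

By definition $\varphi^*(y)=\varphi(y)$ for positive $y\in\U$. We also need
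three elementary facts.

\begin{lemma}\label{lem:elementary}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $x\in A^{**}_{\sa}$. Suppose that for every state $\varphi$ and every
$\eps>0$ there are $h,k\in\U$ with $k\le x\le h$ and $\varphi(h-k)<\eps$. Then
$x\in\U$.
\item If $d,y$ are self-adjoint operators with $-d\le y\le d$, then
$|\ip{y\xi}{\zeta}|^2\le\ip{d\xi}{\xi}\ip{d\zeta}{\zeta}$ for all vectors
$\xi,\zeta$.
\item For self-adjoint operators $c_k$ and any vector $\xi$,
\[
 \Bigl(\sum_{k\ge n}\|(c_{k+1}-c_k)\xi\|\Bigr)^2
 \le2^{1-n}\sum_{k\ge n}2^k\ip{(c_{k+1}-c_k)^2\xi}{\xi}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), approximate $h$ from above by an element of $\Lsc$, and $k$ from below
by an element of $-\Lsc$. For (ii), write $2y=(d+y)-(d-y)$, apply the
Cauchy--Schwarz inequality to each of these two positive operators, and then
apply it in $\mathbb R^2$. Part (iii) is the Cauchy--Schwarz inequality with
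weights $2^k$.
\end{proof}

\section{Series of semicontinuous elements}\label{sec:series}

For positive operators $w_k$ and a self-adjoint operator $y$ on a Hilbert space,
we write $y\preceq\sum_kw_k$ if
\[
 \ip{y\xi}{\xi}\le\sum_k\ip{w_k\xi}{\xi}\qquad\text{for every vector }\xi .
\]
The sum may be infinite. The vectors for which it is finite form a linear
subspace, the \emph{form domain} of the series, and the inequality need only be
checked there.

\subsection{Truncating an unbounded series}

The next lemma is a case of the monotone convergence theorem for quadratic forms
\cite{Simon}. Truncation by $f_\delta$ is a familiar device in Pedersen's work;
see \cite{Ped72} and \cite[Section~2.4]{Ped79}.

\begin{lemma}\label{lem:truncate}
Suppose that $y\preceq\sum_kw_k$, and that $1+\delta y$ is positive and
invertible. Put $q_n=w_1+\cdots+w_n$. Then $f_\delta(q_n)$ increases to an
operator $g$ with $f_\delta(y)\le g\le\delta^{-1}1$.
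\end{lemma}

\begin{proof}
The operators $r_n=(1+\delta q_n)^{-1}$ decrease strongly to some $r\ge0$, and
$f_\delta(q_n)=\delta^{-1}(1-r_n)$. So it suffices to show that
$r\le(1+\delta y)^{-1}$. Fix $\xi$, and put $\eta_n=r_n\xi$ and $\eta=r\xi$. For
$m\le n$,
\[
 \ip{(1+\delta q_m)\eta_n}{\eta_n}\le\ip{(1+\delta q_n)\eta_n}{\eta_n}
 =\ip{\xi}{\eta_n}.
\]
Let $n\to\infty$ and then $m\to\infty$. This gives
$\ip{(1+\delta y)\eta}{\eta}\le\ip{\xi}{\eta}$. Hence
\[
 \ip{\xi}{\eta}^2
 \le\ip{(1+\delta y)^{-1}\xi}{\xi}\ip{(1+\delta y)\eta}{\eta}
 \le\ip{(1+\delta y)^{-1}\xi}{\xi}\ip{\xi}{\eta}.
\]
Since $\ip{\xi}{\eta}=\ip{r\xi}{\xi}\ge0$, the result follows.
\end{proof}

\begin{corollary}[Summation]\label{cor:sum}
Let $\varphi$ be a state, let $w_k\in\Lsc_+$, and suppose that
$\sigma=\sum_k\varphi(w_k)<\infty$. Let $y\in A^{**}_{\sa}$ satisfy
$y\preceq\sum_kw_k$.
\begin{enumerate}[label=\textup{(\roman*)}]
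\item If $0\le y\le\gamma1$ with $\gamma>0$, then there is $h\in\Lsc$ with
$y\le h\le2\gamma1$ and $\varphi(h)\le2\sigma$.
\item For every $\eps>0$ there is $h\in\Lsc$ with $y\le h$ and
$\varphi(h)\le\sigma+\eps$.
\item The projection $p$ onto the orthogonal complement of the form domain of
$\sum_kw_k$ lies in $A^{**}$ and is $\varphi$-negligible.
\end{enumerate}
Moreover, the supremum of countably many $\varphi$-negligible projections is
$\varphi$-negligible.
\end{corollary}

\begin{proof}
The operator $g$ of Lemma~\ref{lem:truncate} lies in $\Lsc$. Also
$\varphi(g)\le\sigma$, because $f_\delta(q_n)\le q_n$. For (i) take
$\delta=1/\gamma$, note that $y\le2f_\delta(y)$, and put $h=2g$. For (ii) take
$\delta$ so small that $\delta\|y\|<1$ and $\|y-f_\delta(y)\|\le\eps$, and put
$h=g+\eps1$.

The form domain is invariant under the unitaries in the commutant of $A^{**}$,
so $p\in A^{**}$. As $p$ vanishes on the form domain,
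$p\preceq\sum_k\eps w_k$ for every $\eps>0$. Thus $\varphi^*(p)\le2\eps\sigma$
by (i), which proves (iii).

Finally, given $\varphi$-negligible projections $p_j$, choose $w_{j,n}\in\Lsc$
with $w_{j,n}\ge p_j$ and $\varphi(w_{j,n})<2^{-j-n}$. If $\xi$ is in the form
domain of $\sum_{j,n}w_{j,n}$, then $\sum_n\ip{p_j\xi}{\xi}<\infty$, so
$p_j\xi=0$ for each $j$. Hence $\bigvee_jp_j$ lies below the projection in
(iii).
\end{proof}

\subsection{Positive majorants}

The majorants in the definition of $\U$ need not be positive, so they cannot
serve as terms of our series. The following estimate repairs this. It is in the
spirit of Pedersen's proof that $\U$ is strongly sequentially closed
\cite[Theorem~3.7]{Ped72}.

\begin{lemma}\label{lem:majorant}
Let $y\in\U$, $\varphi\in Q$ and $\eps>0$. There is $d\in\Lsc_+$ with
\[
 -d\le y\le d,\qquad \varphi(d)\le3\varphi(y^2)^{1/2}+\eps .
\]
\end{lemma}

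\begin{proof}
By homogeneity we may assume that $\|y\|\le1$. Let $\eta>0$, and choose
$h\in(A_{\sa})^m$ with $h\ge y$ and $\varphi(h-y)<\eta$. We have
$(2+h)^{-1}\le(2+y)^{-1}$, so the identity $t^2/(2+t)=t-2+4/(2+t)$ gives
\[
 h^2(2+h)^{-1}\le(h-y)+y^2(2+y)^{-1}\le(h-y)+y^2 .
\]
For $t\ge-1$ the negative part $t_-$ satisfies $t_-^2\le2t^2/(2+t)$. Since
$h\ge-1$, we obtain
\[
 \varphi(h_-)\le\varphi(h_-^2)^{1/2}\le\bigl(2\eta+2\varphi(y^2)\bigr)^{1/2}.
\]
Let $(b_i)$ be a bounded net in $A_{\sa}$ increasing to $h$. Then
$(b_i)_-\to h_-$ strongly. Choose $i$ with
$\varphi((b_i)_-)<\varphi(h_-)+\eta$, and put $d_1=h+(b_i)_-\in\Lsc$. Then
$d_1\ge y$ and $d_1\ge b_i+(b_i)_-\ge0$, while
\[
 \varphi(d_1)\le\varphi(y)+2\eta+\bigl(2\eta+2\varphi(y^2)\bigr)^{1/2}.
\]
Construct $d_2$ in the same way for $-y$, and put $d=d_1+d_2$. The terms
$\pm\varphi(y)$ cancel. As $2\sqrt2<3$, the required bound holds for small
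$\eta$.
\end{proof}

\section{Proof of the measurability theorem}\label{sec:proof}

We begin with the reduction. A \emph{$*$-semigroup} is a set closed under
products and adjoints.

\begin{lemma}[A countable set adapted to $x$]\label{lem:reduction}
Let $x\in A^{**}_{\sa}$ be a contraction, let $\varphi$ be a state, and let
$S_0$ be a countable subset of the unit ball of $A$. There is a countable
$*$-semigroup $S$ in the unit ball of $\widetilde A$, containing $S_0$ and $1$,
with the following property. For every finite $F\subseteq S$ and every $\eps>0$
there is $c\in S\cap A_{\sa}$ with
\[
 \sum_{s\in F}\varphi\bigl(s^*(x-c)^2s\bigr)<\eps .
\]
\end{lemma}

\begin{proof}
For any finite $F\subseteq\widetilde A$ and any $n$, Kaplansky's density theorem
gives a contraction $c_{F,n}\in A_{\sa}$ for which the displayed sum is less
than $1/n$. Let $S_{k+1}$ be the $*$-semigroup generated by $1$, by $S_k$, and
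by all $c_{F,n}$ with $F\subseteq S_k$ finite. Take $S=\bigcup_kS_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pettis}]
We may assume that $\|x\|=1$. The implication (ii)$\Rightarrow$(i) is contained
in Theorem~\ref{thm:known}.

(i)$\Rightarrow$(iii). By Kaplansky's density theorem there is a contraction
$a\in A_{\sa}$ with $\varphi((x-a)^2)<\eps$. The bimodule property in
Theorem~\ref{thm:known} shows that $(x-a)^2=x^2-(ax+xa)+a^2$ lies in $\U$. So
its upper integral equals $\varphi((x-a)^2)$.

(iii)$\Rightarrow$(ii). Choose $a$ as in (iii), and $u\in\Lsc$ with
$(x-a)^2\le u$ and $\varphi(u)<\eps$. Then $|x-a|\le u^{1/2}\in\Lsc_+$. Apply
Corollary~\ref{cor:sum}(i) with $\gamma=2$ to the series whose only term is
$u^{1/2}$. We obtain $h\in\Lsc$ with $|x-a|\le h$, $\|h\|\le4$ and
$\varphi(h)\le2\eps^{1/2}$. Thus $a-h\le x\le a+h$, where $a-h\in-\Lsc$ and
$a+h\in\Lsc$ both have norm at most $5$. Hence $x\in\U_b$.

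(iii)$\Rightarrow$(iv). Choose contractions $c_n\in A_{\sa}$ and $u_n\in\Lsc$
with $(x-c_n)^2\le u_n$ and $\varphi(u_n)<2^{-n}$. Then $c_n\xi\to x\xi$ for
$\xi$ in the form domain of $\sum_nu_n$. As $(c_n)$ is bounded, this also holds
on the closure of the form domain. By Corollary~\ref{cor:sum}(iii), this closure
is the kernel of a $\varphi$-negligible projection. So \eqref{eq:asv} holds with
$S=\{c_n:n\ge1\}$.

(iv)$\Rightarrow$(iii). Fix a state $\varphi$. Take a countable set $S_0$ of
contractions in $A$ and a $\varphi$-negligible projection $p$ satisfying
\eqref{eq:asv}. Enlarge $S_0$ to $S$ by Lemma~\ref{lem:reduction}, and enumerate
$S$ as $s_1=1,s_2,s_3,\dots$, allowing repetitions. Put
\[
 \varphi_n=\frac1n\sum_{j\le n}\varphi(s_j^*\,\cdot\,s_j)\in Q .
\]
Choose $c_n\in S\cap A_{\sa}$ with $\varphi_n((x-c_n)^2)\le64^{-n}$. Since
$s_1=1$ we have $\varphi((x-c_n)^2)\le n\,64^{-n}$, and therefore
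\[
 \varphi\bigl((c_{n+1}-c_n)^2\bigr)\le4n\,64^{-n}.
\]
As $x-c_n\in\U$, Lemma~\ref{lem:majorant} gives $d_n\in\Lsc_+$ with
\[
 -d_n\le x-c_n\le d_n,\qquad\varphi_n(d_n)\le4\cdot8^{-n}.
\]
Choose also $u_n\in\Lsc$ with $u_n\ge p$ and $\varphi(u_n)\le2^{-n}$. Now set
\begin{equation}\label{eq:series}
 w_n=2^n(c_{n+1}-c_n)^2+\sum_{j\le n}s_j^*d_ns_j+u_n\in\Lsc_+ .
\end{equation}
Then $\varphi(w_n)\le4n\,32^{-n}+4n\,8^{-n}+2^{-n}$, so that
$\sigma=\sum_n\varphi(w_n)$ is finite.

Let $\xi$ be in the form domain of $\sum_nw_n$. We claim that $c_n\xi\to x\xi$.
Let $E$ be the closed span of the vectors $zs\xi$, where $z\in Z$ and $s\in S$.
The operators $zs$ span a unital $*$-algebra, so
$E=\overline{W^*(S\cup Z)\xi}$. Each of the three terms in \eqref{eq:series} has
a role.

The first term and Lemma~\ref{lem:elementary}(iii) show that $c_n\xi$ converges
in norm to some $\eta$. Since $c_n\in S$, we have $\eta\in E$. The third term
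gives $\sum_n\ip{p\xi}{\xi}<\infty$. Thus $p\xi=0$, and $x\xi\in E$ by
\eqref{eq:asv}. The second term gives $\ip{d_ns\xi}{s\xi}\to0$ for every
$s\in S$. Any $z\in Z$ commutes with $d_n$, so Lemma~\ref{lem:elementary}(ii)
yields
\[
 |\ip{(x-c_n)\xi}{zs\xi}|^2
 \le\|z\|^2\ip{d_n\xi}{\xi}\ip{d_ns\xi}{s\xi}\longrightarrow0 .
\]
Hence $x\xi-\eta$ is orthogonal to $E$. It also lies in $E$, so it is zero. This
proves the claim.

By the claim and Lemma~\ref{lem:elementary}(iii),
\[
 (x-c_n)^2\preceq\sum_k2^{1-n}w_k\qquad(n\ge1).
\]
Corollary~\ref{cor:sum}(i) now gives $\varphi^*((x-c_n)^2)\le2^{2-n}\sigma$,
which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
If $A^{**}=W^*(S\cup Z)$ for a countable $S\subseteq A$, then \eqref{eq:asv}
holds for every $x$, with $p=0$. By Theorem~\ref{thm:pettis} we have
$\U=\U_b$, and hence $\U=\U_0$. Now apply Theorem~\ref{thm:known}.
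\end{proof}

The same argument shows that in any $C^*$-algebra, a universally measurable
element in the weak$^*$ closure of a separable subalgebra has a universally
measurable square.

\section{The nonseparable case}\label{sec:nonsep}

We construct the counterexample in a form which passes to larger algebras. A
\emph{subquotient} of $A$ is a quotient of a $C^*$-subalgebra of $A$. We write
$\KK$ for the compact operators.

\begin{proposition}\label{prop:counter}
Let $(N_\alpha)_{\alpha\in\Gamma}$ be an essential null family for a Radon
probability measure $\mu$ on a compact Hausdorff space $X$, and let $o$ be a
point not in $\Gamma$. If
\[
 B=C(X)\otimes\KK\bigl(\ell^2(\Gamma\cup\{o\})\bigr)
\]
is a subquotient of $A$, then there is $x\in\U(A)$ with $x^2\notin\U(A)$.
\end{proposition}

\begin{proof}
Let $\rho:C\to B$ be a surjective $*$-homomorphism from a $C^*$-subalgebra $C$
of $A$. We regard $C^{**}$ as a subalgebra of $A^{**}$. Let $z\in\Lsc$ be the
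limit of an increasing approximate unit of $\ker\rho$. It is a central
projection of $C^{**}$, and there is a normal $*$-homomorphism
$\theta:B^{**}\to A^{**}$ with
\[
 \theta(\rho^{**}(c))=c-cz\quad(c\in C^{**}),\qquad
 \rho^{**}\circ\theta=\mathrm{id}.
\]
We identify $B^{**}$ with
$C(X)^{**}\mathbin{\overline\otimes}B(\ell^2(\Gamma\cup\{o\}))$, and write
$e_{\alpha\beta}$ for the matrix units. Since the $N_\alpha$ are disjoint, the
strong sum
\[
 v=\sum_{\alpha\in\Gamma}1_{N_\alpha}\otimes e_{\alpha o}\in B^{**}
\]
is a partial isometry. Also $v^2=0$. Put $x=\theta(v+v^*)$.

\smallskip
\emph{The element $x$ is universally measurable.}
By Theorem~\ref{thm:known}, $\theta(B)$ lies in the $C^*$-algebra
$\U_0+i\,\U_0$. Since $\U_0$ is monotone sequentially closed, it contains
$\theta(f\otimes e_{oo})$ for every bounded real Baire function $f$. Multiplying
by $\theta(1\otimes e_{\alpha o})$, we see that
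$\theta(1_{N_\alpha}\otimes e_{\alpha o})\in\U_0+i\,\U_0$. For a finite set
$F\subseteq\Gamma$ put
\[
 v_F=\sum_{\alpha\in F}1_{N_\alpha}\otimes e_{\alpha o},\qquad
 g_F=\sum_{\alpha\in\Gamma\setminus F}1\otimes e_{\alpha\alpha}.
\]
We have just shown that $x_F=\theta(v_F+v_F^*)$ lies in $\U$. Let $u\in\Lsc$ be
the limit of an increasing approximate unit of
$\rho^{-1}(C(X)\otimes\KK(\ell^2(\Gamma\setminus F)))$. Then $uz=z$ and
$\rho^{**}(u)=g_F$. Thus $\theta(g_F)=u-z$ also lies in $\U$.

Let $\varphi$ be a state of $A$ and let $\eps>0$. As $g_F$ decreases to $0$,
there is $F$ with $\varphi(\theta(g_F))<\eps^2$. The contraction $w=v-v_F$
satisfies $g_Fw=w$. Expanding $|\eps^{1/2}w\mp\eps^{-1/2}g_F|^2\ge0$ gives
$\pm(w+w^*)\le\eps w^*w+\eps^{-1}g_F$. Consequently
\[
 x_F-d\le x\le x_F+d,\qquad d=\eps1+\eps^{-1}\theta(g_F)\in\U,
\]
and $\varphi(d)<2\eps$. By Lemma~\ref{lem:elementary}(i), $x\in\U$.

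\smallskip
\emph{Its square is not.}
For a Radon probability measure $\lambda$ on $X$, let $\omega_\lambda$ be the
state of $B$ given by
$\omega_\lambda(f\otimes k)=\ip{ke_o}{e_o}\int f\,d\lambda$. Write $\omega_t$
when $\lambda$ is the point mass at $t$. If $\psi\in Q$ restricts to
$\omega_\lambda\circ\rho$ on $C$, then $\psi$ is a state and
$\psi\circ\theta=\omega_\lambda$ on $B^{**}$. Since $x^2=\theta(v^*v+vv^*)$,
normality gives
\begin{equation}\label{eq:square}
 \psi(x^2)=\sum_{\alpha\in\Gamma}\lambda(N_\alpha).
\end{equation}

Let $\Omega$ be the compact set of those $\psi\in Q$ which restrict to
$\omega_t\circ\rho$ for some $t\in X$. The map $\kappa:\psi\mapsto t$ is
continuous, and it is onto because states extend. By the Hahn--Banach theorem
there is a Radon probability measure $\nu$ on $\Omega$ whose image under
$\kappa$ is $\mu$. Its barycenter $\varphi$ restricts to $\omega_\mu\circ\rho$.
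So $\varphi$ is a state, and $\varphi(x^2)=0$ by \eqref{eq:square}.

Let $N=\bigcup_\alpha N_\alpha$, with outer measure $\mu^*(N)>0$. Suppose that
$h\in\Lsc$ and $h\ge x^2$. By lower semicontinuity the set
$\Omega_0=\{\psi\in\Omega:\psi(h)\le1/2\}$ is compact. If $\kappa(\psi)\in N$,
then $\psi(h)\ge\psi(x^2)=1$ by \eqref{eq:square}. So $\kappa(\Omega_0)$ is a
compact set disjoint from $N$, and
\[
 \nu(\Omega_0)\le\mu(\kappa(\Omega_0))\le1-\mu^*(N).
\]
The formula $\varphi(h)=\int\psi(h)\,d\nu(\psi)$ holds for $h\in(A_{\sa})^m$,
because Radon integrals preserve the suprema of increasing nets of continuous
functions. By norm continuity it holds for $h\in\Lsc$. As our $h$ is positive,
$\varphi(h)\ge\mu^*(N)/2$. Thus $\varphi^*(x^2)>0=\varphi(x^2)$, and
$x^2\notin\U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)} and \textup{(iii)}]
For (ii), take the family in Lemma~\ref{lem:null}, and let $A$ be the
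unitization of the corresponding algebra $B$. It is of type I and has density
$\aleph_1$. Since $X$ is totally disconnected, $A$ is the closure of a directed
union of finite-dimensional subalgebras. Proposition~\ref{prop:counter} applies.

For (iii), suppose first that $M$ is subhomogeneous. Then it is a finite direct
sum of matrix algebras over abelian von Neumann algebras. So it is generated by
its center and finitely many elements, and (i) applies.

Otherwise $M$ has a nonzero summand which is properly infinite or of type
II$_1$, or else it has summands of type I$_k$ for arbitrarily large finite $k$.
In each case there are orthogonal projections $p_n$ in $M$ such that $p_n$ is a
sum of $4^n$ equivalent nonzero orthogonal projections. Hence $M$ contains a
copy of $P=\prod_n(M_{2^n}\otimes M_{2^n})$. Let $P_0$ be the ideal of null
sequences in $P$, and let $X=\{0,1\}^{\mathbb N}$. Index the rows and columns of
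$M_{2^n}$ by $\{0,1\}^n$. For $f\in C(X)$ let $f_n\in M_{2^n}$ be the diagonal
matrix with entries $f(u00\ldots)$, $u\in\{0,1\}^n$. Consider the assignment
\[
 f\otimes e_{st}\longmapsto(f_n\otimes e_{s|n,\,t|n})_n+P_0
 \qquad(s,t\in X).
\]
If $F\subseteq X$ is finite, its points have distinct initial segments $s|n$ for
all large $n$. So the assignment defines a $*$-homomorphism on
$C(X)\otimes\KK(\ell^2(F))$. This is injective, since the points $u00\ldots$ are
dense in $X$. Thus $C(X)\otimes\KK(\ell^2(X))$ embeds in $P/P_0$, and so it is a
subquotient of $M$. Now apply Proposition~\ref{prop:counter} to the family of
singletons in $X$, noting that $X\cup\{o\}$ and $X$ have the same cardinality.
\end{proof}

The Calkin algebra contains $P/P_0$, so it is a simple counterexample.

\section{Some further consequences}\label{sec:further}

\subsection{Weak sequential limits}

Pedersen proved that $\U$ is closed under strong limits of sequences
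\cite[Theorem~3.7]{Ped72}. Mazur's lemma, used as in \cite[Theorem~2.1]{BL},
extends this to weak$^*$ limits, and our criterion gives the same for $\U_b$.

\begin{theorem}\label{thm:closed}
For every $C^*$-algebra, $\U$ and $\U_b$ are weak$^*$ sequentially closed.
\end{theorem}

\begin{proof}
Let $x_n\in\U$ converge weak$^*$ to $x$, and fix a state $\varphi$. By Mazur's
lemma in the GNS space of $\varphi$, there are
$c_n\in\operatorname{co}\{x_k:k\ge n\}$ with $\varphi((x-c_n)^2)\le4^{-n}$. Note
that $c_n\in\U$ and $c_n\to x$ weak$^*$. Lemma~\ref{lem:majorant} gives
$d_k\in\Lsc_+$ with $\pm(c_{k+1}-c_k)\le d_k$ and
$\varphi(d_k)\le7\cdot2^{-k}$. Hence $\pm(x-c_n)\preceq\sum_{k\ge n}d_k$. By
Corollary~\ref{cor:sum}(ii) there are $h_n,h_n'\in\Lsc$ with
\[
 c_n-h_n'\le x\le c_n+h_n,\qquad\varphi(h_n+h_n')\le30\cdot2^{-n}.
\]
So $x\in\U$ by Lemma~\ref{lem:elementary}(i).

If $x_n\in\U_b$, choose $S_n$ and $p_n$ satisfying \eqref{eq:asv} for $x_n$ and
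$\varphi$. The projection $\bigvee_np_n$ is $\varphi$-negligible by
Corollary~\ref{cor:sum}. Closed subspaces are weakly closed, so \eqref{eq:asv}
holds for $x$ with $\bigcup_nS_n$ and $\bigvee_np_n$. Thus $x\in\U_b$ by
Theorem~\ref{thm:pettis}.
\end{proof}

\subsection{Completion of the Borel algebra}

Let $A$ be separable, and let $\Bor\subseteq\U_0$ be the monotone sequential
closure of $A_{\sa}$. We recall from \cite[Sections~2.4 and~4.5]{Ped79} that
$\Bor$ is the self-adjoint part of a $C^*$-algebra containing $1$. It contains
the support projections of its positive elements. If $\pi$ is a nondegenerate
representation on a separable space, then its normal extension maps $\Bor$ onto
$\pi(A)''_{\sa}$. Also $(A_{\sa})^m\subseteq\Bor$, since $Q$ is metrizable. The
classical description of universally measurable functions now carries over.

\begin{corollary}\label{cor:completion}
Let $A$ be separable and $x\in A^{**}_{\sa}$. Then $x\in\U$ if and only if for
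every state $\varphi$ there are $b\in\Bor$ and a projection $z\in\Bor\cap Z$
with $\varphi(z)=1$ and $xz=bz$.
\end{corollary}

\begin{proof}
If $b$ and $z$ exist, then $x$ lies between the elements
$b\pm\|x-b\|(1-z)$ of $\U$, so Lemma~\ref{lem:elementary}(i) applies.

Conversely, let $x\in\U$. Choose $b\in\Bor$ with the same image as $x$ in the
GNS representation of $\varphi$, and put $y=x-b$. We may assume that $y\ne0$.
Let $(s_j)$ be dense in the unit ball of $\widetilde A$, and put
$\psi=\sum_j2^{-j}\varphi(s_j^*\,\cdot\,s_j)$. Then $\psi(y^2)=0$, and
$y^2\in\U$ by Theorem~\ref{thm:main}(i). So there are $u_k\in(A_{\sa})^m$ with
$u_k\ge y^2$ and $\psi(u_k)<2^{-k}$. With $\delta=\|y\|^{-2}$, put
\[
 h=2\inf_n\,\sup_{m\ge n}f_\delta(u_n+\cdots+u_m)\in\Bor .
\]
Then $h\ge2f_\delta(y^2)\ge y^2$ and $\psi(h)=0$. The support $c\in\Bor$ of
$\sum_j2^{-j}s_j^*hs_j$ is the projection onto the closed span of
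$\widetilde AhH$. It is therefore central, and $hc=h$. Also $\varphi(c)=0$,
since $\psi(h)=0$. Take $z=1-c$.
\end{proof}

\subsection{An independence result}

For a general nonseparable algebra the answer to Pedersen's question can depend
on the axioms of set theory.

\begin{proposition}\label{prop:indep}
Let $A=C[0,1]\otimes\KK(\ell^2(\omega_1))$. Then $\U(A)$ is a Jordan algebra if
and only if every union of $\aleph_1$ Lebesgue null sets is null.
\end{proposition}

\begin{proof}
Suppose that some such union is not null. Enlarge the sets to Borel null sets,
and make them disjoint as in Lemma~\ref{lem:null}. This gives an essential null
family of size $\aleph_1$, and Proposition~\ref{prop:counter} applies.

Suppose that all such unions are null. By the isomorphism theorem for measures,
the same is true for every Borel probability measure on $[0,1]$. Let
$x\in\U(A)$ have matrix entries $x_{\alpha\beta}\in C[0,1]^{**}$. Their real and
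imaginary parts are universally measurable, because slice maps preserve
universal measurability \cite[Proposition~8]{Brown}. Fix a state $\varphi$, and
put $\mu(f)=\varphi(f\otimes1)$. There is a countable $\Gamma_0\subseteq\omega_1$
such that the projection $P_0$ onto $\ell^2(\Gamma_0)$ satisfies
$\varphi(1\otimes P_0)=1$. Since $\sum_\alpha|x_{\alpha\beta}|^2\le\|x\|^2$,
there is a countable $\Gamma_1\supseteq\Gamma_0$ such that
$\mu(|x_{\alpha\beta}|^2)=0$ for $\alpha\notin\Gamma_1$ and $\beta\in\Gamma_0$.
By Corollary~\ref{cor:completion} for $C[0,1]$, each of these entries is
supported on a Borel $\mu$-null set. By hypothesis a single Borel $\mu$-null set
$N$ supports them all.

The projection $p=1-1_{[0,1]\setminus N}\otimes P_0$ lies in $\U$ and has
$\varphi(p)=0$, so it is $\varphi$-negligible. Moreover $x(1-p)$ lies in the von
Neumann algebra generated by $Z$ and the $1\otimes e_{\alpha\beta}$ with
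$\alpha,\beta\in\Gamma_1$. Thus $x$ is almost separably valued, and $x^2\in\U$
by Theorem~\ref{thm:pettis}.
\end{proof}

The condition in the proposition fails under the continuum hypothesis. It holds
under Martin's axiom with $2^{\aleph_0}>\aleph_1$ \cite{MS}.

\subsection{Isomorphisms of \texorpdfstring{$\Sigma^*$}{Sigma*}-algebras}

A \emph{$\Sigma^*$-algebra} is a $C^*$-algebra of operators which is
sequentially closed in the weak operator topology \cite{Davies}. Bearden
\cite[Note~2.9]{Bearden} records as open the question whether $*$-isomorphisms
between such algebras preserve weakly convergent sequences.
Lemma~\ref{lem:truncate} answers it. For von Neumann algebras the first
assertion below is part of \cite[Theorem~1.1]{BL}, and our proof follows the
commutative argument in \cite[Theorem~2.1]{BL}.

\begin{theorem}\label{thm:sigma}
Let $M$ be a $\Sigma^*$-algebra, and let $\varphi$ be a state on $M$ which
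preserves the suprema of bounded increasing positive sequences. Then $\varphi$
is sequentially continuous for the weak operator topology. Consequently every
$*$-isomorphism between $\Sigma^*$-algebras is sequentially continuous for the
weak operator topologies.
\end{theorem}

\begin{proof}
Suppose that the first assertion fails. Weakly convergent sequences are bounded,
so there are $\eps>0$ and self-adjoint contractions $a_n\to0$ weakly with
$\varphi(a_n)\ge\eps$. Weak compactness and Mazur's lemma in the GNS space of
$\varphi$ give $c_n\in\operatorname{co}\{a_k:k\ge n\}$ with
$\varphi((c_{n+1}-c_n)^2)\le8^{-n}$. Then $\varphi(c_n)\ge\eps$, and $c_n\to0$
weakly. By Lemma~\ref{lem:elementary}(iii),
\[
 c_n^2\preceq\sum_{k\ge n}2^k(c_{k+1}-c_k)^2 .
\]
Apply Lemma~\ref{lem:truncate} with $\delta=1$. The resulting operator $g$ is
the limit of an increasing sequence in $M_+$, so $g\in M$ and
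$\varphi(g)\le\sum_{k\ge n}4^{-k}$. As $c_n^2\le2f_1(c_n^2)\le2g$, we get
$\eps^2\le\varphi(c_n^2)\le2\sum_{k\ge n}4^{-k}$ for all $n$. This is absurd.

In a $\Sigma^*$-algebra the strong limit of a bounded increasing sequence is its
least upper bound, so it is preserved by $*$-isomorphisms. Hence the composite
of a $*$-isomorphism with a vector state satisfies the hypothesis on $\varphi$.
The last assertion follows by polarization.
\end{proof}

\section{Conclusions}\label{sec:concl}

Pedersen's definition describes a weak form of measurability. The corresponding
strong form is described by his class $\U_b$, which is always the self-adjoint
part of a weak$^*$ sequentially closed $C^*$-algebra. The two agree on an
element exactly when it can be reached, off a negligible projection, from the
center and countably many elements of the algebra. This always happens for
separable algebras, and it can fail at density $\aleph_1$.

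We have determined the von Neumann algebras for which $\U$ is a Jordan algebra.
We have not given a structural description of all $C^*$-algebras with this
property, and Proposition~\ref{prop:indep} shows that such a description would
have to be sensitive to set theory.

\end{document}
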